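\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\ex}{\mathbf{E}}
\newcommand{\snr}{\mathit{SNR}}
\newcommand{\supp}{\mathrm{Supp}}
\newcommand{\eps}{\varepsilon}
\def\bG{\mathbf{G}}\def\bX{\mathbf{X}}\def\bY{\mathbf{Y}}\def\bW{\mathbf{W}}
\def\bI{\mathbf{I}}\def\bPi{\mathbf{\Pi}}\def\bg{\mathbf{g}}\def\bx{\mathbf{x}}
\def\bz{\mathbf{z}}\def\br{\mathbf{r}}\def\bh{\mathbf{h}}\def\bu{\mathbf{u}}
\def\bv{\mathbf{v}}\def\ba{\mathbf{a}}\def\bc{\mathbf{c}}\def\bze{\boldsymbol{\zeta}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\title{A short proof of the support recovery bounds for Compressed Sensing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

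\begin{abstract}
This paper gives a short proof of the theorem of Aeron, Saligrama and Zhao that an $\snr$ of order $\log n$ and order $k\log(n/k)$ measurements are necessary and sufficient for exact support recovery. Sufficiency follows from expanding the squared residual once, around the least squares fit on the true support. The error event is then controlled by $n$ scalar Gaussian variables, with no enumeration of competing supports. Necessity follows from one use of Fano's inequality and a rank argument.

Two counterexamples, which the proof does not use, settle the scope of the theorem. The relaxed amplitude constraint in the original decoder cannot be dispensed with. The measurement lower bound fails between the two sparsity regimes for which it was derived.
\end{abstract}

\section{Introduction}
We study recovery of the support of a sparse signal $\bX\in\Real^n$ in the \emph{output noise} model
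\begin{equation}\label{eq:model}
\bY=\bG\bX+\bW,\qquad \bW\sim{\cal N}(0,\bI_m/\snr).
\end{equation}
The sensing matrix $\bG\in\Real^{m\times n}$ is known to the decoder and independent of $\bW$. Two classes are of interest: deterministic matrices with unit columns, and \emph{Gaussian} matrices, whose entries are IID ${\cal N}(0,1/m)$. The signal has at most $k<n$ non-zero entries, each of magnitude at least a constant $\beta>0$. It may be chosen after $\bG$ is drawn.

\subsection{Bounds for Exact Support Recovery}
The main result of Aeron, Saligrama and Zhao \cite[Theorems 3.1 and 3.2, Table 1]{ASZ} identifies $\snr=\Theta(\log n)$ and $m=\Theta(k\log(n/k))$ as the requirements for exact recovery. We reprove both directions, for the same signals, matrices and worst-case criterion, and for the decoder analyzed there. The approximate recovery and Bayesian results of \cite{ASZ} are separate and are not treated here.

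The work lies in the sufficiency direction. Our proof rests on the following observation. The residual of the least squares fit on the true support is orthogonal to the columns in that support. A competing signal can therefore gain only through its other coordinates. Each of these that is non-zero is large, so its quadratic cost exceeds its linear gain.

\medskip\noindent\textbf{Related Literature}- Three ingredients come from \cite{ASZ}: the decoder, the event that the least squares fit is feasible, and the idea of splitting an error coordinate by coordinate (``superposition''). That paper carries out the splitting through a chain of lemmas on overlaps, misses and false alarms, with a projection that changes with the competing support. Here one projection serves all competitors, and none of those lemmas is used.

The usual analyses of exhaustive search \cite{Wai09a,Rad,GZF} bound a Gaussian quadratic form for each wrong support and then sum over supports, grouped by overlap. For exact recovery they take the support size as known. The analysis of the $\ell_0$ penalty in \cite[Theorems 3 and 4]{ZZ} needs a noise bound that is uniform over all supports. The efficient decoders of \cite{SZ,NT} are analyzed for a random matrix and a signal fixed in advance, using sample splitting and an error bound for a preliminary estimator.

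Closest in method is the work on concave penalties in which the fit on the true support is certified to be optimal. See Kim, Choi and Oh \cite{KCO}, Kim and Kwon \cite{KK}, and the primal-dual witness method \cite{Wai09b,LW}. We borrow this idea. Our point is that for the decoder of \cite{ASZ} the certificate takes one line, because every competitor is already sparse and has no small non-zero entries. No subgradients, local-to-global step or bound on the sparsity of the minimizer are needed. The necessity argument is standard (see \cite{ASZ,WWR}), and we claim no novelty for it.

\medskip
Section~\ref{sec:setup} fixes notation. Section~\ref{sec:main} contains the theorems and their complete proofs. The Appendix contains the two counterexamples.

\section{Problem Set-up}\label{sec:setup}
Logarithms are natural, $H_2$ is the binary entropy, and $\|\cdot\|$ is the Euclidean norm. We write $\bg_j$ for the $j$th column of $\bG$ and $\bG_S$ for the columns indexed by $S$. The orthogonal projection onto the complement of their span is $\bPi_S$. Put
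\[
\sigma=\min_{1\le|\supp(\bh)|\le 2k}\frac{\|\bG\bh\|^2}{\|\bh\|^2},\qquad \rho=\max_j\|\bg_j\|^2 .
\]
Thus $\sigma\le\rho$, and $\sigma$ is the quantity $\sigma_{\bG,\min}$ of \cite{ASZ}.

\paragraph{Signal Model:} For $b>0$ let
\[
\Xi_b=\{\bx\in\Real^n:\ |\supp(\bx)|\le k,\ \ |x_j|\ge b\ \text{for all } j\in\supp(\bx)\}.
\]
The error probability of an estimator $\hat\bX$ is
\[
\prob_e=\ex_\bG\sup_{\bX\in\Xi_\beta}\prob\{\supp(\hat\bX)\ne\supp(\bX)\mid\bX,\bG\}.
\]
Sparsity is \emph{linear} if $k/n\ge\gamma$ and \emph{sub-linear} if $k/n\le n^{-\gamma}$, for a fixed $\gamma>0$. These cover the two regimes of \cite[Table 1]{ASZ}.

\paragraph{Decoder:} As in \cite[Section 3.2]{ASZ}, the \emph{ML decoder} maximizes the likelihood with the amplitude constraint relaxed to $\beta/2$:
\begin{equation}\label{eq:ML}
\hat\bX\in\arg\min_{\bx\in\Xi_{\beta/2}}\|\bY-\bG\bx\|^2 .
\end{equation}

\section{Support Recovery: Worst-Case Setting}\label{sec:main}

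\begin{thm}[Output Noise Model: Necessity]\label{thm:nec}
Let $\bG$ have any distribution with $\ex\|\bg_j\|^2\le1$ for all $j$. The following hold for every estimator.
\begin{itemize}
\item[a.] If $\snr=o(\log n)$, then $\prob_e\to1$.
\item[b.] If $\snr=O(\log n)$ and $m=o(k\log(n/k))$, then $\prob_e\to1$ for sub-linear sparsity, and $\prob_e\ge1/2$ eventually for linear sparsity.
\end{itemize}
\end{thm}

\begin{thm}[Output Noise Model: Sufficiency]\label{thm:suf}
The following hold for the decoder \eqref{eq:ML}.
\begin{itemize}
\item[a.] For every deterministic $\bG$ with $\sigma>0$,
\begin{equation}\label{eq:det}
\prob_e\le 2n\exp\Big\{-\frac{\sigma^2\beta^2\snr}{32\rho}\Big\}.
\end{equation}
In particular, for unit columns, $\snr\ge 64\log(2n)/(\sigma^2\beta^2)$ gives $\prob_e\le1/(2n)$.
\item[b.] There is an absolute constant $C$ such that $\prob_e\to0$ for Gaussian $\bG$ whenever
\[
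k/n\le0.04,\qquad m\ge6nH_2(2k/n)=\Theta(k\log(n/k)),\qquad \snr\ge C\log(2n)/\beta^2 .
\]
\end{itemize}
\end{thm}

\begin{remark}
The wording of the theorems in \cite{ASZ} admits two broader readings, and both are false. First, \cite{ASZ} asserts that minimizing over $\Xi_\beta$ does at least as well as \eqref{eq:ML}. Proposition~\ref{prop:A} shows that this unrelaxed decoder can have $\prob_e\to1$, in both classes of matrices. Second, the two sparsity regimes appear in the table and the proof of \cite{ASZ}, but not in the statement of its Theorem 3.1. Proposition~\ref{prop:B} shows that the measurement bound fails throughout the range between them.
\end{remark}

\subsection{Proof of Theorem~\ref{thm:nec}: Necessary Conditions}
Fix $1\le\ell\le k$. Independently of $\bG$, give $\bX$ a uniformly random support of size $\ell$ and independent, equally likely values $\pm\beta$ on it. The signs cancel the cross terms, so $\ex\|\bY\|^2\le\ell\beta^2+m/\snr$. For a given second moment the Gaussian has the largest differential entropy $h$. Hence
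\[
I(\bX;\bY\mid\bG)\le h(\bY)-h(\bW)\le I_\ell:=\frac m2\log\Big(1+\frac{\ell\beta^2\snr}{m}\Big).
\]
The worst-case error is at least the average error, so Fano's inequality \cite{CT} gives
\begin{equation}\label{eq:fano}
\prob_e\ge1-\frac{I_\ell+\log2}{\log\binom n\ell}.
\end{equation}
For part (a), take $\ell=1$ and use $I_1\le\beta^2\snr/2=o(\log n)$.

For sub-linear sparsity, take $\ell=k$ and put $K=k\log(n/k)\le\log\binom nk$. Since $K\ge\gamma k\log n$, we have $k\beta^2\snr\le AK$ for a constant $A$. With $\eps=m/K\to0$ we get $I_k/K\le\frac\eps2\log(1+A/\eps)\to0$. Thus $\prob_e\to1$.

For linear sparsity, $m=o(k)$, so eventually any $k$ columns are linearly dependent. Scaling a dependence gives a non-zero $\bx\in\Xi_\beta$ with $\bG\bx=0$. The signals $\bx$ and $0$ produce the same law of $\bY$, so $\prob_e\ge1/2$.\qed

\subsection{Proof of Theorem~\ref{thm:suf}: Deterministic Case}\label{sec:det}
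Fix $\bX\in\Xi_\beta$ with support $S$. Let $\bz$ be the least squares fit among vectors vanishing off $S$, and let $\br$ be its residual:
\[
\bz_S=\bX_S+(\bG_S^T\bG_S)^{-1}\bG_S^T\bW,\qquad \br=\bY-\bG\bz=\bPi_S\bW .
\]
Consider the $n$ conditions
\begin{equation}\label{eq:good}
|z_j-X_j|<\beta/2\quad(j\in S),\qquad\qquad |\bg_j^T\br|<\sigma\beta/4\quad(j\notin S).
\end{equation}
These variables are centered Gaussians. Their variances are, respectively,
\[
\frac{[(\bG_S^T\bG_S)^{-1}]_{jj}}{\snr}\le\frac1{\sigma\,\snr}\qquad\text{and}\qquad\frac{\|\bPi_S\bg_j\|^2}{\snr}\le\frac\rho{\snr}.
\]
Use the tail bound $\prob\{|{\cal N}(0,v)|\ge t\}\le2e^{-t^2/(2v)}$ and $\sigma\le\rho$. Each condition then fails with probability at most $2\exp\{-\sigma^2\beta^2\snr/(32\rho)\}$.

Suppose that all of \eqref{eq:good} hold. Then $\bz\in\Xi_{\beta/2}$ and $\supp(\bz)=S$. Let $\bx$ be any other point of $\Xi_{\beta/2}$. The vector $\bh=\bx-\bz$ is non-zero and $2k$-sparse, so
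\begin{equation}\label{eq:key}
\|\bY-\bG\bx\|^2-\|\bY-\bG\bz\|^2=\|\bG\bh\|^2-2\br^T\bG\bh\ \ge\sum_{j:\,h_j\ne0}\big(\sigma h_j^2-2h_j\,\bg_j^T\br\big).
\end{equation}
Every term of the sum is positive. For $j\in S$ this holds because $\bg_j^T\br=0$. For $j\notin S$ we have $|h_j|=|x_j|\ge\beta/2$, and so $\sigma|h_j|>2|\bg_j^T\br|$. Thus $\bz$ is the unique minimizer in \eqref{eq:ML}. A union bound over the $n$ conditions gives \eqref{eq:det}.\qed

\begin{remark}
On the event \eqref{eq:good} the signs are recovered too. If the noise has covariance $\mathbf\Sigma/\snr$, both variance bounds are multiplied by $\lambda_{\max}(\mathbf\Sigma)$ and nothing else changes. This gives \cite[Proposition 3.2]{ASZ} with the same constant.
\end{remark}

\subsection{Proof of Theorem~\ref{thm:suf}: Gaussian Case}\label{sec:gauss}
It remains to bound $\sigma$ and $\rho$. We use the standard estimate \cite[Theorem II.13]{DS} for the singular values $s_i$ of an $m'\times d$ matrix with IID ${\cal N}(0,1/m)$ entries. For $d\le m'$ and $t>0$,
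\begin{equation}\label{eq:DS}
\prob\Big\{\max_i\big|s_i-\sqrt{m'/m}\big|>\sqrt{d/m}+t\Big\}\le2e^{-mt^2/2}.
\end{equation}
Put $D=nH_2(2k/n)$. Then $n\le\binom n{2k}\le e^D$ and $D\ge2k\log(n/2k)\ge5k$. Apply \eqref{eq:DS} to every set of $2k$ columns, with $t=\sqrt{2.5D/m}$. Note that
\[
\sqrt{2k/m}+t\le(\sqrt{0.4}+\sqrt{2.5})\sqrt{D/m}\le\delta:=\sqrt{5D/m}\le\sqrt{5/6}.
\]
Hence $\sigma\ge(1-\delta)^2$ and $\rho\le(1+\delta)^2$, except with probability $2e^{D-5D/4}$. This event does not involve $\bX$, so \eqref{eq:det} gives
\begin{equation}\label{eq:gauss}
\prob_e\le2n\exp\Big\{-\frac{(1-\delta)^4}{(1+\delta)^2}\cdot\frac{\beta^2\snr}{32}\Big\}+2e^{-D/4}.
\end{equation}
For a large enough absolute constant $C$, the right side is at most $1/(2n)+2n^{-1/4}$.\qed

\begin{remark}
Table 1 of \cite{ASZ} lists $C=32$ next to $m=6D$. This pair of constants is not part of the theorem there, and we do not claim it. In \eqref{eq:gauss}, as in the calculation of \cite[Section 3.3]{ASZ}, the value $32$ is approached as $m/D\to\infty$.
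\end{remark}

\section{Appendix}
Nothing below is used in Section~\ref{sec:main}. We rescale so that $\beta=1$ and write $\tau^2=1/\snr$. We use Gaussian concentration \cite{Led}: a $1$-Lipschitz function of a standard Gaussian vector deviates by $t$ or more from its mean (or from its median) with probability at most $2e^{-t^2/2}$.

\subsection{The amplitude constraint must be relaxed}
\begin{prop}\label{prop:A}
Let $k=\lfloor\sqrt n\rfloor$, $m=\lceil C_1k\log n\rceil$ and $\snr=C_2\log n$, for any constants $C_1>0$ and $C_2\ge8$. Let $\bG$ be Gaussian, with or without normalization of its columns. Then the decoder that minimizes $\|\bY-\bG\bx\|$ over $\Xi_\beta$ has $\prob_e\to1$.
\end{prop}
For large $C_1$, Section~\ref{sec:gauss} shows that $\sigma$ is bounded away from zero with probability tending to one. The normalized version therefore supplies deterministic counterexamples as well.

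\begin{proof}
Let $S=\{1,\dots,k-1\}$, $\bc=\bG_S^T\bg_k$, and let $\eta$ be the operator norm of $\bG_S^T\bG_S-\bI$. By \eqref{eq:DS} and the law of large numbers (conditionally on $\bg_k$), we may restrict to matrices with
\[
\eta\to0,\qquad\|\bg_k\|\to1,\qquad\|\bc\|_1\asymp\sqrt k\,\|\bc\|\asymp k/\sqrt m .
\]
Normalizing the columns preserves these relations. They imply $\tau\|\bc\|_1\to\infty$. The problem is invariant under sign changes of columns, so assume $\bc\ge0$. Let $\bX$ be the indicator of $S$.

Let $\bX+\bu$ be any best fit in $\Xi_1$ with support exactly $S$, and put $\bze=\bG_S^T\bW$. Then $\bu\in\Real^S$ minimizes
\[
f(\bu)=\|\bG_S\bu\|^2-2\bze^T\bu\qquad\text{subject to } u_i\in(-\infty,-2]\cup[0,\infty).
\]
From $f(\bu)\le f(0)$ we get $\|\bu\|\le3\|\bze\|$ for large $n$. Let $\bze^+$ be the coordinatewise positive part. Then $f(\bu)\le f(\bze^+)$ gives
\[
\|\bu-\bze\|^2-\|\bze^+-\bze\|^2\le\eta(\|\bu\|^2+\|\bze^+\|^2)\le10\eta\|\bze\|^2 .
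\]
Since $C_2\ge8$, we have $\|\bze\|_\infty\le1/2$ with probability tending to one. In that case the left side is at least $\frac12\|\bu-\bze^+\|^2$. Indeed, its $i$th term is $(u_i-\zeta_i^+)^2$ if $\zeta_i\ge0$, and is $u_i^2+2u_i|\zeta_i|\ge u_i^2/2$ otherwise. Therefore
\[
\|\bu-\bze^+\|=o_P(\tau\sqrt k),\qquad \bc^T\bu=\bc^T\bze^++o_P(\tau\|\bc\|_1).
\]
The mean of $\bc^T\bze^+$ is $(1+o(1))\tau\|\bc\|_1/\sqrt{2\pi}$, and by concentration its fluctuations are $O_P(\tau\|\bc\|)$. So $\bc^T\bu\to\infty$ in probability.

Now change coordinate $k$ of $\bX+\bu$ from $0$ to $-1$. The result is still in $\Xi_1$, and the squared residual changes by
\[
\|\bg_k\|^2+2\bg_k^T(\bW-\bG_S\bu)=O_P(1)-2\bc^T\bu .
\]
This is negative with probability tending to one, and then no minimizer has support $S$.
\end{proof}

\subsection{The measurement bound fails between the two regimes}
Put $L=\log(n/k)$. Every sequence $k(n)$ has a subsequence that is linear, is sub-linear, or satisfies the hypothesis below. So Theorem~\ref{thm:nec}(b) cannot be extended to any further regime.

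\begin{prop}\label{prop:B}
Suppose $L\to\infty$ and $L=o(\log n)$. Let $\bG$ be Gaussian and $\snr=20000\log n$. Then the decoder \eqref{eq:ML} has $\prob_e\to0$ for some $m=o(kL)$.
\end{prop}

\begin{proof}
It suffices to treat $m=\lceil\eps kL\rceil$ for each fixed $\eps>0$, since $\eps$ can then be sent to zero slowly. Put $p=\lceil200/\eps\rceil$. Note that $k/m\to0$ and $k=n^{1-o(1)}$. For large $n$ there are at most $e^{3kL}\le e^{3m/\eps}$ index sets of size at most $2k$, and at most $e^{2m/(\eps p)}$ of size at most $k/p$.

\emph{The matrix.} With probability tending to one, the following hold for all $S$ with $|S|\le k$.
\begin{itemize}
\item[(i)] $\rho\le4$ and $\sigma\ge\sigma_0$, where $\sigma_0>0$ depends only on $\eps$.
\item[(ii)] $\bG_S$ has fewer than $p$ singular values below $1/2$.
\item[(iii)] For each $1\le\ell\le k/p$ there is a set $U=U_\ell\supseteq S$ with $|U\setminus S|\le p\ell$ such that $\|\bPi_U\bG\bv\|\ge\frac12\|\bv_{U^c}\|$ for all $\ell$-sparse $\bv$.
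\end{itemize}
In (i), the bound on $\rho$ follows from \eqref{eq:DS}. For $\sigma$ we use \cite[Proposition 10.4]{HMT}, which gives, for $|T|=d\le m-4$ and $0<s\le1$,
\[
\prob\{s_{\min}(\bG_T)\le s(m-d+1)/(em)\}\le s^{m-d}.
\]
Take $d=2k$ and $s=e^{-4/\eps}$, and sum over $T$.

For (ii), let $|S|\ge p$ and let $F$ be the Euclidean norm of the vector of the $p$ smallest singular values of $\bG_S$. The vector of ordered singular values is $1$-Lipschitz in the Frobenius norm (Mirsky's inequality), so $F$ is too. By \eqref{eq:DS} its median is at least $0.9\sqrt p$ for large $n$. Thus $\prob\{F<\sqrt p/2\}\le2e^{-0.08pm}\le2e^{-16m/\eps}$, and we sum over $S$.

For (iii), start from $U=S$. While some $\ell$-sparse $\bv$ violates the inequality, add $T=\supp(\bv)\setminus U$ to $U$. At each such step $T\ne\emptyset$ and $s_{\min}(\bPi_U\bG_T)<1/2$. Now fix disjoint sets $S,T_1,\dots,T_p$ with $1\le|T_i|\le k/p$. Given the earlier columns, step $i$ has this property with probability at most $2e^{-0.08m}$, by \eqref{eq:DS} with $m'=m-|U|\ge m-2k$. So the probability that any run lasts $p$ steps is at most $e^{5m/\eps}\,2^pe^{-16m/\eps}\to0$.

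\emph{The noise.} Fix such a $\bG$, fix $\bX\in\Xi_1$, and define $S,\bz,\br$ as in Section~\ref{sec:det}. By (i) and (ii), $(\bG_S^T\bG_S)^{-1}\preceq4\bI+\mathbf P/\sigma_0$ for an orthogonal projection $\mathbf P$ of rank below $p$. Hence at most $p/\sigma_0$ diagonal entries of this inverse exceed $5$, and none exceeds $1/\sigma_0$. It follows that $\|\bz-\bX\|_\infty<1/2$, except with probability
\[
2ne^{-\snr/40}+(2p/\sigma_0)e^{-\sigma_0\snr/8}\to0 .
\]
We also require, for all $j$, all $1\le\ell\le k/p$ and all $|T|\le2k$,
\begin{equation}\label{eq:noise}
|\bg_j^T\bPi_{U_\ell}\bW|\le\frac1{32},\qquad
\|(\bPi_S-\bPi_{U_\ell})\bW\|^2<\frac{\sigma_0\ell}{64},\qquad
\|(\bI-\bPi_T)\bW\|^2<\frac{\sigma_0k}{64p}.
\end{equation}
By the Gaussian tail bound and $\prob\{\chi^2_d\ge t\}\le2^{d/2}e^{-t/4}$, these fail with probabilities at most
\[
2n^2e^{-\snr/8192},\qquad\sum_{\ell\ge1}\big(2^{p/2}e^{-\sigma_0\snr/256}\big)^\ell,\qquad\big(2e^{3L-\sigma_0\snr/(256p)}\big)^k .
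\]
All three tend to zero uniformly in $\bX$, the last because $L=o(\log n)$.

\emph{The competitors.} On these events $\bz$ is feasible and has support $S$. It strictly beats every other vector vanishing off $S$. Consider $\bx\in\Xi_{1/2}$ whose part $\bv$ off $S$ has $\ell\ge1$ non-zero entries, and put $\ba=\bPi_S\bG\bv$. Since $\|\bY-\bG\bx\|\ge\|\bPi_S(\bY-\bG\bx)\|=\|\br-\ba\|$, it suffices to show $\bW^T\ba<\|\ba\|^2/2$.

We have $\ba=\bG\bh$ for a $2k$-sparse $\bh$ that equals $\bv$ off $S$. Hence $\|\ba\|^2\ge\sigma_0\ell/4$. If $\ell>k/p$, the third bound in \eqref{eq:noise} gives $\bW^T\ba<\|\ba\|^2/4$. Otherwise take $U=U_\ell$ and write
\[
\bW^T\ba=\sum_{j\notin U}v_j\,\bg_j^T\bPi_U\bW+\bW^T(\bPi_S-\bPi_U)\ba .
\]
Since $|v_j|\le2v_j^2$, the first bound in \eqref{eq:noise} and (iii) show that the sum is at most $\|\bv_{U^c}\|^2/16\le\|\ba\|^2/4$. By the second bound, the last term is less than $\|\ba\|^2/4$. Thus $\hat\bX=\bz$.
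\end{proof}

\begin{thebibliography}{99}\small
\bibitem{ASZ} S. Aeron, V. Saligrama and M. Zhao, ``Information theoretic bounds for compressed sensing,'' \emph{IEEE Trans. Inf. Theory} 56 (2010), 5111--5130. arXiv:0804.3439.
\bibitem{Wai09a} M. J. Wainwright, ``Information-theoretic limits on sparsity recovery in the high-dimensional and noisy setting,'' \emph{IEEE Trans. Inf. Theory} 55 (2009).
\bibitem{Rad} K. Rahnama Rad, ``Sharp sufficient conditions on exact sparsity pattern recovery,'' arXiv:0910.0456.
\bibitem{GZF} Y. Guo, Z. Zhu and J. Fan, ``Best subset selection is robust against design dependence,'' arXiv:2007.01478.
\bibitem{ZZ} C.-H. Zhang and T. Zhang, ``A general theory of concave regularization for high dimensional sparse estimation problems,'' arXiv:1108.4988.
\bibitem{SZ} V. Saligrama and M. Zhao, ``Thresholded basis pursuit: an LP algorithm for achieving optimal support recovery for sparse and approximately sparse signals from noisy random measurements,'' arXiv:0809.4883.
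\bibitem{NT} M. Ndaoud and A. B. Tsybakov, ``Optimal variable selection and adaptive noisy compressed sensing,'' arXiv:1809.03145.
\bibitem{KCO} Y. Kim, H. Choi and H.-S. Oh, ``Smoothly clipped absolute deviation on high dimensions,'' \emph{J. Amer. Statist. Assoc.} 103 (2008).
\bibitem{KK} Y. Kim and S. Kwon, ``Global optimality of nonconvex penalized estimators,'' \emph{Biometrika} 99 (2012), 315--325.
\bibitem{Wai09b} M. J. Wainwright, ``Sharp thresholds for high-dimensional and noisy recovery of sparsity,'' arXiv:math/0605740.
\bibitem{LW} P.-L. Loh and M. J. Wainwright, ``Support recovery without incoherence: a case for nonconvex regularization,'' \emph{Ann. Statist.} 45 (2017), 2455--2482.
\bibitem{WWR} W. Wang, M. J. Wainwright and K. Ramchandran, ``Information-theoretic limits on sparse signal recovery: dense versus sparse measurement matrices,'' arXiv:0806.0604.
\bibitem{CT} T. M. Cover and J. A. Thomas, \emph{Elements of Information Theory}, 2nd ed., Wiley, 2006.
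\bibitem{DS} K. R. Davidson and S. J. Szarek, ``Local operator theory, random matrices and Banach spaces,'' in \emph{Handbook of the Geometry of Banach Spaces}, vol.~I, North-Holland, 2001.
\bibitem{Led} M. Ledoux, \emph{The Concentration of Measure Phenomenon}, Amer. Math. Soc., 2001.
\bibitem{HMT} N. Halko, P.-G. Martinsson and J. A. Tropp, ``Finding structure with randomness: probabilistic algorithms for constructing approximate matrix decompositions,'' \emph{SIAM Review} 53 (2011), 217--288.
\end{thebibliography}
\end{document}
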